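\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\lZ}{\mathsf{Z}}
\newcommand{\lK}{\mathsf{K}}
\newcommand{\lS}{\mathsf{S}}

\begin{document}
\title{An Improved Achievable Rate Region for the Binary Multiplying Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed-form achievable rate region is established for the binary multiplying channel, the two-way channel in which both terminals observe the product of their binary inputs. The coding strategy builds on Schalkwijk's 1983 strategy, where a block of independent inputs creates dependence between the terminals and a second block uses it. That strategy discards part of the dependence. We recover some of this loss by letting the terminals rearrange the unresolved positions into triples, chosen according to their private data. A triple can be tested without disclosing which of its positions is under test, and the hidden arrangement then supplies dependent inputs for a further transmission. As a result, the equal-rate capacity exceeds $0.63315$ bit per transmission. The best previous value is $0.63117$. The improvement is more than three times the total gain since 1983, and it closes a quarter of the gap to the best upper bound, $0.6391$. The proof needs no computer search.
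\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{T}{he} binary multiplying channel (BMC) connects two terminals, each of which has a message for the other. At each time, terminal $i$ sends $X_i\in\{0,1\}$, and both observe $Y=X_1X_2$. A terminal that sends $1$ hears the other input, while a terminal that sends $0$ hears nothing. Inputs may depend on past outputs. Shannon \cite{Shannon61}, who attributed the channel to Blackwell, gave it as an example in which his inner and outer bounds for two-way channels differ. Its capacity region has been open since then. Most work concerns the largest rate $R^*$ achievable in both directions at once, for which Shannon's bounds are $0.61695$ and $0.69424$ bit per transmission.

Schalkwijk showed that the inner bound is loose by achieving $0.61914$ \cite{Schalkwijk82}. In 1983 he reached $0.63056$ with a technique called bootstrapping \cite{Schalkwijk83}. Meeuwissen, Schalkwijk and Bloemen obtained $0.63072$ in 1995 \cite{MSB95}, and a variant with rate $0.63077$ is reported in \cite{Meeuwissen98}. Very recently, Gonzalez-Garrido \cite{GG26} refined the 1995 strategy by computer search and obtained $0.63117$. General schemes for two-way channels are given in \cite{Han84,SabagPermuter18}, but they have not produced a better value for the BMC. In the other direction, Hekstra and Willems \cite{HW89} proved $R^*\le0.64628$, and the outer bound of Zhang, Berger and Schalkwijk \cite{ZBS86} was evaluated in \cite{GG26}. The best known interval is thus
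\begin{equation}\label{eq:old}
0.631168\le R^*\le0.639091 .
\end{equation}

We prove that $R^*>0.63315$. This narrows \eqref{eq:old} by a quarter, but it does not determine the capacity.

To motivate our strategy, we recall that of \cite{Schalkwijk83} with convenient numbers. The terminals first send independent inputs, each equal to $1$ with probability $20/29$. Where the output is $0$, the input pair is $(0,0)$, $(1,0)$ or $(0,1)$, with odds $9:20:20$. Such a position can be resolved by sending the complements of the two inputs. The new inputs are dependent, since they are never both $0$. Inputs of this kind can convey almost $0.69424$ bit in each direction, provided that the odds are close to $3:2:2$.

The odds $9:20:20$ are far from this. Each terminal therefore marks a fraction $14/20$ of its ones as \emph{spare} and announces where they are. The remaining positions, which we call \emph{open}, have odds $9:6:6$ and are resolved efficiently. Bootstrapping means that the announcements are compressed and sent as message data by the strategy itself. They then count neither as transmissions nor as information.

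Now observe that the discarded data have exactly the desired form. A position with output $0$ is open, holds a spare of terminal 1, or holds a spare of terminal 2, with odds $21:14:14=3:2:2$. There are two obstacles to using this dependence. If it is used first, a terminal holding a one that is not spare already knows that the position is open, and it learns nothing. If it is saved for later, the terminals cannot find the open positions that they need to resolve first.

Both obstacles disappear if the terminals can form groups that are known to contain exactly one open position, without locating it. A single transmission then resolves the open position, wherever it is, and the arrangement within the group can be used afterwards. Neither terminal knows which positions are open. Nevertheless, they can build many such groups in two moves. Terminal 1 pairs each of its spares with another position, and terminal 2 completes the pairs to triples.

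Our contributions are as follows.
\begin{itemize}
\item We obtain an achievable rate region for the BMC, given by explicit formulas in five free parameters. It covers unequal as well as equal rates.
\item We show that the region contains the equal-rate point $0.63315$. The evaluation requires four values of the binary entropy function.
\end{itemize}

The idea of resolving several positions jointly is due to \cite{MSB95}. The strategies of \cite{MSB95,Meeuwissen98,GG26} work on groups of three positions that are determined by the channel outputs alone. The new ingredient here is that the terminals select the groups from a long block, using their private data.

\emph{Notation}: Logarithms are to base $2$, and $h$ is the binary entropy function. For $x,y\ge0$ we put
\[
g(x,y)=(x+y)\,h\!\left(\frac{x}{x+y}\right),\qquad g(0,0)=0 .
\]
This function is nonnegative, continuous and homogeneous of degree one. We write $T^j=(T_1,\dots,T_j)$, and $(x)_y=x!/(x-y)!$ for integers $x\ge y\ge0$.

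Section \ref{sec:main} defines the problem and states the main result. Section \ref{sec:scheme} describes the coding scheme informally. In Section \ref{sec:examples} we evaluate the region and compare it with earlier strategies. Section \ref{sec:proof} contains the formal proof, and Section \ref{sec:conc} lists some remaining questions.

\section{Problem Statement and Main Result}\label{sec:main}
\begin{defi}
An $(n,M_1,M_2)$ code for the BMC consists of the following, for $i=1,2$.
\begin{itemize}
\item Encoding maps $f_{ij}:\{1,\dots,M_i\}\times\{0,1\}^{j-1}\to\{0,1\}$, for $j=1,\dots,n$.
\item A decoding map $\phi_i:\{1,\dots,M_i\}\times\{0,1\}^n\to\{1,\dots,M_{3-i}\}$.
\end{itemize}
\end{defi}
The messages $W_1,W_2$ are independent and uniform. At time $j$ the inputs are $X_{ij}=f_{ij}(W_i,Y^{j-1})$ and the output is $Y_j=X_{1j}X_{2j}$. The error probability is the probability that $\phi_1(W_1,Y^n)\ne W_2$ or $\phi_2(W_2,Y^n)\ne W_1$.

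\begin{defi}
A pair $(R_1,R_2)$ is achievable if there is a sequence of $(n,\lceil2^{nR_1}\rceil,\lceil2^{nR_2}\rceil)$ codes whose error probability tends to zero. The capacity region $\mc C$ is the closure of the set of achievable pairs, and $R^*=\max\{R:(R,R)\in\mc C\}$.
\end{defi}
The region $\mc C$ is convex and symmetric, and it contains $(1,0)$ and $(0,1)$. It also contains every nonnegative pair dominated by one of its points.

We next define the parameters of the scheme. Terminal $i$ will draw the labels $\lZ$ (zero), $\lK$ (kept one) and $\lS$ (spare one) with probabilities $z_i$, $k_i$ and $s_i$.

\begin{defi}\label{def:P}
Let $(z_i,k_i,s_i)$, $i=1,2$, be probability vectors with positive entries, and let $0<p<1$. Put
\begin{gather*}
m_0=z_1z_2,\quad m_1=k_1z_2,\quad m_2=z_1k_2,\\
m=m_0+m_1+m_2,\quad\sigma_1=s_1z_2,\quad\sigma_2=z_1s_2,\\
t_0=\frac{p\,\sigma_1m_0}{m+\sigma_2},\quad
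t_1=\frac{(1-p)\,\sigma_1m_0}{m+\sigma_2},\quad
t_2=\frac{\sigma_2}{m}\,t_0,
\end{gather*}
and $t=t_0+t_1+t_2$. Define $\mc P$ as the set of parameter choices for which
\begin{equation}\label{eq:supply}
\sigma_1\le\sigma_2\quad\text{and}\quad\sigma_1\sigma_2\le m^2 .
\end{equation}
\end{defi}

\begin{thm}\label{thm:main}
For every parameter choice in $\mc P$, the region $\mc C$ contains the pair
\begin{align}
R_1&=\frac{(1-z_2)h(z_1)+g(m_0,m_1)+g(t_0,t_1)}{1+m+t},\label{eq:R1}\\
R_2&=\frac{(1-z_1)h(z_2)+g(m_0,m_2)+g(t_0,t_2)}{1+m+t}.\label{eq:R2}
\end{align}
Hence it contains the convex hull of these pairs and their mirror images $(R_2,R_1)$.
\end{thm}
The proof is given in Section \ref{sec:proof}.

\emph{Remarks}:
\begin{enumerate}
\item The three terms in each numerator and denominator correspond to the three phases of the scheme. Keeping only the first term gives the rate pairs that generate Shannon's inner bound. Keeping the first two gives the rates of Schalkwijk's 1983 strategy.
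\item Condition \eqref{eq:supply} ensures that there are enough positions of each kind to form the triples.
\end{enumerate}

\section{Coding Scheme}\label{sec:scheme}
Here we describe the scheme with the numbers of Section \ref{sec:intro}, namely
\begin{equation}\label{eq:nice}
(z_i,k_i,s_i)=\left(\tfrac9{29},\tfrac6{29},\tfrac{14}{29}\right),\qquad p=\tfrac35 .
\end{equation}
All counts are averages per $29^2=841$ positions of a long block. We treat announcements as free; this is justified by Lemma \ref{lem:boot}.

\emph{Phase 1}: Each terminal draws independent labels. It sends $0$ for $\lZ$, and $1$ for $\lK$ or $\lS$. The output is $0$ at $441$ positions. Listing the label of terminal 1 first, these consist of $81$ positions $\lZ\lZ$, $54$ each of $\lK\lZ$ and $\lZ\lK$, and $126$ each of $\lS\lZ$ and $\lZ\lS$. The first three kinds make up the $189$ open positions.

\emph{Forming pairs}: Terminal 1 gives each of its $126$ spares a random partner among the other $315$ positions. It calls one member of each pair \emph{left} and the other \emph{middle}, placing its spare on the left with probability $3/5$. It announces the ordered pairs. The $189$ unpaired positions are called \emph{singles}.

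\emph{Forming triples}: Terminal 2 looks for its own spares in each pair.
\begin{itemize}
\item If it has none there, the pair contains an open position. Terminal 2 adds, on the \emph{right}, a single that holds one of its spares.
\item If it has a spare in the middle, the pair contains no open position. It adds an open single on the right. It can recognize open singles, because no single holds a spare of terminal 1.
\item If it has a spare on the left, it drops the pair.
\end{itemize}
It announces the triples and the unused open singles. We refer to both as \emph{groups}. Every group contains exactly one open position. The triples are of the three types shown in Table \ref{tab:types}.

\begin{table}[t]
\centering
\caption{The three types of triple, with counts for \eqref{eq:nice}}
\label{tab:types}
\begin{tabular}{c|ccc|c|c}
Type&Left&Middle&Right&Count&Phase 3 inputs\\\hline
0&$\lS\lZ$&open&$\lZ\lS$&$45.36$&$(1,1)$\\
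1&open&$\lS\lZ$&$\lZ\lS$&$30.24$&$(0,1)$\\
2&$\lS\lZ$&$\lZ\lS$&open&$30.24$&$(1,0)$
\end{tabular}
\end{table}

\emph{Phase 2}: One transmission is made for each group. A terminal sends $0$ if it has a label $\lK$ anywhere in the group, and $1$ otherwise. The label $\lK$ can occur only at the open position. These $189$ transmissions therefore have the same inputs as in Schalkwijk's strategy, although the open positions in the triples have not been located.

\emph{Phase 3}: A triple is \emph{live} if its output in Phase 2 was $1$, that is, if its open position is $\lZ\lZ$. In a live triple, terminal 2 sees the labels $(\lZ,\lZ,\lS)$ for both types 0 and 1. Terminal 1 sees $(\lS,\lZ,\lZ)$ for both types 0 and 2. The terminals are thus in the same situation as at an open position, again with odds $3:2:2$. They make one more transmission, in which a terminal sends $0$ if its spare is in the middle.

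\emph{Analysis}: Each transmission of Phases 2 and 3 conveys $\frac57h(\frac25)\approx0.69354$ bit in each direction. A fraction $3/7$ of the $105.84$ triples is live. Phase 3 therefore adds $45.36$ efficient transmissions to the $189$ of Phase 2, an increase of $24\%$, and it takes nothing away from the first two phases.

\section{Special Cases and Examples}\label{sec:examples}
\subsection{The Equal-Rate Point}
\begin{cor}\label{cor:equal}
The equal-rate capacity of the BMC satisfies $R^*>0.63315$.
\end{cor}
\begin{IEEEproof}
Apply Theorem \ref{thm:main} with
\begin{equation}\label{eq:tuned}
(z_i,k_i,s_i)=(0.31,\,0.21,\,0.48),\qquad p=\tfrac58 .
\end{equation}
Here $\sigma_1=\sigma_2=0.1488$ and $m=0.2263$, so \eqref{eq:supply} holds. Averaging the resulting pair with its mirror image gives $R^*\ge(R_1+R_2)/2$. Appendix \ref{app:num} shows that this exceeds $0.63315$.
\end{IEEEproof}

The simpler parameters \eqref{eq:nice} do almost as well. They give
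\begin{equation}\label{eq:closed}
R_1=R_2=\frac{580\,h(\frac9{29})+167.4\,h(\frac25)}{1075.36}=0.63309\ldots
\end{equation}

\subsection{Comparison with Earlier Strategies}
The best known strategies all mix two kinds of transmission. Those with independent inputs convey about $0.616$ bit in each direction. Those with dependent inputs convey at most $0.69424$ bit, by Shannon's outer bound. Table \ref{tab:compare} lists the share of the second kind and their average information. The entries for \cite{MSB95} and \cite{GG26} are taken from \cite[Table II]{GG26}.

\begin{table}[t]
\centering
\caption{Transmissions with dependent inputs}
\label{tab:compare}
\begin{tabular}{l|ccc}
Strategy&Share&Bits per direction&Equal rate\\\hline
Schalkwijk \cite{Schalkwijk83}&$0.1887$&$0.6916$&$0.63056$\\
Meeuwissen \emph{et al.} \cite{MSB95}&$0.2075$&$0.6860$&$0.63072$\\
Gonzalez-Garrido \cite{GG26}&$0.1984$&$0.6910$&$0.63117$\\
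Theorem \ref{thm:main} with \eqref{eq:nice}&$0.2179$&$0.6935$&$0.63310$\\
Theorem \ref{thm:main} with \eqref{eq:tuned}&$0.2188$&$0.6933$&$0.63315$
\end{tabular}
\end{table}

The strategies of \cite{MSB95,GG26} increase the share at some cost in efficiency. Ours improves both quantities. When three positions are grouped in advance, their labels only sometimes form a useful pattern. With the parameters \eqref{eq:nice}, they hold one spare of each terminal and one open position with probability $6\cdot\frac27\cdot\frac27\cdot\frac37$. This yields about $31$ such triples from the $441$ unresolved positions. Selecting the groups as in Section \ref{sec:scheme} yields about $106$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Preliminaries}
\begin{defi}
A protocol consists of independent random variables $W_1,W_2$ on finite sets, with arbitrary laws, and a fixed finite sequence of steps. Step $j$ produces a symbol $T_j$ that both terminals observe. It is of one of two kinds.
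\begin{itemize}
\item In a channel step, $T_j=X_{1j}X_{2j}$, where $X_{ij}\in\{0,1\}$ is a function of $(W_i,T^{j-1})$.
\item In an announcement by terminal $i$, the symbol $T_j$ is any function of $(W_i,T^{j-1})$.
\end{itemize}
Let $N\ge1$ be the number of channel steps. With the sums running over channel steps only, put
\[
I_1=\sum_jH(T_j|W_2,T^{j-1}),\quad I_2=\sum_jH(T_j|W_1,T^{j-1}).
\]
\end{defi}

\begin{lem}[Bootstrapping]\label{lem:boot}
For every protocol, $(I_1/N,\,I_2/N)\in\mc C$.
\end{lem}
\begin{IEEEproof} See Appendix \ref{app:boot}. \end{IEEEproof}

This principle is due to Schalkwijk \cite{Schalkwijk83}, and its use for his strategy was made rigorous by van Overveld \cite{Overveld91}. It is proved in \cite[Prop.~1]{GG26} for protocols in which every step conveys the same information in both directions. We follow the same approach and remove that restriction, since our protocol does not satisfy it.

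\begin{lem}\label{lem:exch}
Let $B$ be a binary vector of length $\ell$ whose law is invariant under permutations of the coordinates, and let $M$ be its number of ones. Then $H(B)\ge E\,g(M,\ell-M)-\log(\ell+1)$.
\end{lem}
\begin{IEEEproof}
Given $M$, the vector is uniform over $\binom\ell M$ values. The claim follows from $H(B)\ge H(B|M)$ and the standard bound $\log\binom\ell M\ge g(M,\ell-M)-\log(\ell+1)$.
\end{IEEEproof}

We may assume that both inequalities in \eqref{eq:supply} are strict. Indeed, moving a little probability from $s_1$ to $k_1$ decreases $\sigma_1$, increases $m$ and leaves $\sigma_2$ unchanged. The rates \eqref{eq:R1} and \eqref{eq:R2} are continuous in the parameters, and $\mc C$ is closed.

\subsection{Generation of the Private Variables}
Fix a block length $n$ and $\epsilon>0$. The variable $W_i$ contains a vector $L_i\in\{\lZ,\lK,\lS\}^n$ of i.i.d.\ labels with law $(z_i,k_i,s_i)$, and a uniformly random permutation of $\{1,\dots,n\}$. In addition, $W_1$ contains $n$ i.i.d.\ Bernoulli$(p)$ bits. All these objects are independent.

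The permutations and bits serve only to make the random choices in Steps 2 and 3 below. A random injection into a set is obtained by using the elements of that set in the order given by the permutation. Injections into disjoint sets obtained in this way are independent.

\subsection{The Protocol}
Announced sets are listed in a fixed order, so the listing reveals nothing more than the set. The protocol may \emph{abort}, and an abort is always known to both terminals. After an abort, announcements are blank and both terminals send $0$ in all remaining channel steps.

\textbf{Step 1} ($n$ channel steps). At position $j$, terminal $i$ sends $0$ if $L_{ij}=\lZ$, and $1$ otherwise. Let $\mc J$ be the set of positions with output $0$, and let
\[
\mc S_i=\{j\in\mc J:L_{ij}=\lS\}.
\]
Terminal $i$ knows $\mc S_i$, and the sets $\mc S_1$ and $\mc S_2$ are disjoint. The other positions of $\mc J$ are called open. Their joint labels are $\lZ\lZ$, $\lK\lZ$ or $\lZ\lK$.

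\textbf{Step 2} (announcement by terminal 1). Let $a=|\mc S_1|$. If $a>|\mc J|-a$, terminal 1 announces an abort. Otherwise it picks a uniformly random injection from $\mc S_1$ to $\mc J\setminus\mc S_1$, which forms $a$ disjoint pairs. Each pair is ordered independently as (left, middle), with its member of $\mc S_1$ on the left with probability $p$. The set of ordered pairs is announced. The unpaired positions of $\mc J$ are the singles.

A set of $a$ disjoint ordered pairs in $\mc J$, each with exactly one member in $\mc S_1$, is announced with probability
\begin{equation}\label{eq:Q1}
Q_1=\frac{p^{a'}(1-p)^{a-a'}}{(|\mc J|-a)_a},
\end{equation}
where $a'$ is the number of pairs whose left member is in $\mc S_1$. For any other set, $Q_1=0$.

\textbf{Step 3} (announcement by terminal 2). A pair has at most one member in $\mc S_2$. Call it \emph{clear} if it has none, \emph{marked} if its middle member is in $\mc S_2$, and \emph{void} if its left member is in $\mc S_2$. Let $n_c$ and $n_m$ be the numbers of clear and marked pairs. Let $b$ and $d$ be the numbers of singles inside and outside $\mc S_2$.

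If $n_c>b$ or $n_m>d$, terminal 2 announces an abort. Otherwise it picks two independent uniformly random injections. The first maps the clear pairs to the singles inside $\mc S_2$. The second maps the marked pairs to the singles outside $\mc S_2$. Each of these pairs, with its image on the right, forms a triple. Terminal 2 announces the set of triples and the set of unused singles outside $\mc S_2$. Every announcement that can arise in this way has probability
\begin{equation}\label{eq:Q2}
Q_2=\frac1{(b)_{n_c}\,(d)_{n_m}},
\end{equation}
and $Q_2=0$ for all others.

The announced triples and singles are the groups. Every triple has one of the three types in Table \ref{tab:types}. Every announced single is open, since no single lies in $\mc S_1$. Void pairs and unused singles in $\mc S_2$ contain no open position. Hence each group contains exactly one open position, and each open position lies in exactly one group.

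\textbf{Step 4} ($\lceil n(m+\epsilon)\rceil$ channel steps). If there are more groups than channel steps, the protocol aborts. Otherwise the groups are taken in a fixed order, one per channel step. Terminal $i$ sends $0$ if it has a label $\lK$ in the group, and $1$ otherwise. The output is $1$ exactly when the open position of the group is $\lZ\lZ$. A triple with output $1$ is called live.

\textbf{Step 5} ($\lceil n(t+\epsilon)\rceil$ channel steps). If there are more live triples than channel steps, the protocol aborts. Otherwise the live triples are taken in a fixed order. Terminal $i$ sends $0$ if the middle position is in $\mc S_i$, and $1$ otherwise. The output is $1$ exactly when the triple has type 0.

In any channel steps left over in Steps 4 and 5, both terminals send $0$.

\subsection{Analysis}
Let $A_0,A_1,A_2$ be the numbers of positions with joint labels $\lZ\lZ$, $\lK\lZ$, $\lZ\lK$, respectively. Let $N_0,N_1,N_2$ be the numbers of live triples of types $0,1,2$, taken to be zero if the protocol aborts before the transmissions of Step 4.

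\begin{lem}\label{lem:count}
As $n\to\infty$, the probability of an abort tends to zero. Moreover, $A_r/n\to m_r$ and $N_r/n\to t_r$ in probability, for $r=0,1,2$.
\end{lem}
\begin{IEEEproof}
All limits are in probability and follow from the law of large numbers. We have $A_r/n\to m_r$ and $|\mc S_i|/n\to\sigma_i$. Since $\sigma_1<m+\sigma_2$, an abort in Step 2 has vanishing probability.

Condition on $\mc J$, $\mc S_1$ and the announcement of Step 2. The positions of $\mc J\setminus\mc S_1$ then lie in $\mc S_2$ independently, each with probability $\beta=\sigma_2/(m+\sigma_2)$. After division by $n$, the relevant counts have the following limits:
\[
\begin{array}{ll}
\text{clear pairs, left in }\mc S_1:&p\,\sigma_1(1-\beta),\\
\text{clear pairs, middle in }\mc S_1:&(1-p)\,\sigma_1(1-\beta),\\
\text{marked pairs}:&p\,\sigma_1\beta,\\
\text{singles inside }\mc S_2:&(m+\sigma_2-\sigma_1)\beta,\\
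\text{singles outside }\mc S_2:&(m+\sigma_2-\sigma_1)(1-\beta).
\end{array}
\]
Therefore
\begin{align*}
\frac{b-n_c}n&\to\sigma_2-\sigma_1,\\
\frac{d-n_m}n&\to\frac{(m+\sigma_2-\sigma_1)m-p\,\sigma_1\sigma_2}{m+\sigma_2}.
\end{align*}
Both limits are positive by the strict form of \eqref{eq:supply}, so an abort in Step 3 has vanishing probability. The number of groups is $A_0+A_1+A_2$, so the same is true in Step 4.

Next condition on $\mc J$, $\mc S_1$, $\mc S_2$ and both announcements. The announcements depend on the labels only through these three sets. Hence the open positions are $\lZ\lZ$ independently, each with probability $m_0/m$. The first three lines of the list above give the numbers of triples of types $0$, $1$ and $2$. Multiplying them by $m_0/m$ gives $t_0$, $t_1$ and $t_2$. In particular, an abort in Step 5 has vanishing probability.
\end{IEEEproof}

We now bound $I_1$ and $I_2$ from below. For $\nu\in\{1,4,5\}$, let $Y^{(\nu)}$ be the vector of outputs in Step $\nu$. Let $V_i^{(\nu)}$ consist of $W_i$ and all symbols observed before Step $\nu$. By the chain rule,
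\begin{equation}\label{eq:split}
I_1=\sum_{\nu}H\big(Y^{(\nu)}|V_2^{(\nu)}\big),\quad
I_2=\sum_{\nu}H\big(Y^{(\nu)}|V_1^{(\nu)}\big).
\end{equation}
The inputs in Step 1 are independent, so
\begin{equation}\label{eq:step1}
H\big(Y^{(1)}|V_2^{(1)}\big)=n(1-z_2)h(z_1),
\end{equation}
and symmetrically for terminal 1.

For the other steps we need the posterior law of the labels. Fix $\nu\in\{4,5\}$ and a value of $V_2^{(\nu)}$ for which no abort has occurred. Given $W_2$, every action of terminal 2 is determined by the earlier observed symbols. Every action of terminal 1 is determined by $L_1$ and those symbols, except for the random choice in Step 2. Bayes' rule therefore gives
\begin{equation}\label{eq:post}
\Pr\big(L_1=\lambda\,|\,V_2^{(\nu)}\big)\ \propto\ \Pr(L_1=\lambda)\,Q_1(\lambda)\,\chi(\lambda).
\end{equation}
Here $Q_1(\lambda)$ is the probability \eqref{eq:Q1} of the observed announcement when $L_1=\lambda$. The factor $\chi(\lambda)$ is $1$ if $\lambda$ reproduces the observed channel outputs, and $0$ otherwise. The same formula holds for $L_2$ given $V_1^{(\nu)}$, with $Q_2$ in place of $Q_1$.

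\begin{lem}\label{lem:step4}
For $i=1,2$,
\[
\liminf_{n\to\infty}\tfrac1nH\big(Y^{(4)}|V_{3-i}^{(4)}\big)\ge g(m_0,m_i).
\]
\end{lem}
\begin{IEEEproof}
Take $i=1$. We condition also on $\mc S_1$, which cannot increase the entropy. The conditioning then determines the open positions. It also determines the $A_0+A_1$ open positions at which terminal 2 has the label $\lZ$.

Changing the label of terminal 1 at such a position between $\lZ$ and $\lK$ affects neither $Q_1$ nor the outputs of Step 1. By \eqref{eq:post}, these labels are conditionally independent, and each is $\lK$ with probability $m_1/(m_0+m_1)$. In the corresponding groups terminal 2 sends $1$, so the outputs reveal these labels.

Let $G$ be the event that no abort occurs up to and including Step 4. It is determined by $V_2^{(4)}$. We obtain
\[
H\big(Y^{(4)}|V_2^{(4)}\big)\ge E\big[1_G(A_0+A_1)\big]\,h\!\left(\frac{m_1}{m_0+m_1}\right),
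\]
and Lemma \ref{lem:count} gives the claim. The case $i=2$ is the same, because $Q_2$ depends on $L_2$ only through $\mc S_2$.
\end{IEEEproof}

\begin{lem}\label{lem:step5}
For $i=1,2$,
\[
\liminf_{n\to\infty}\tfrac1nH\big(Y^{(5)}|V_{3-i}^{(5)}\big)\ge g(t_0,t_i).
\]
\end{lem}
\begin{IEEEproof}
Let $G'$ be the event that the protocol never aborts. It is determined by the symbols observed before Step 5. Fix a value of $V_{3-i}^{(5)}$ in $G'$. Let $\mc L$ be the set of live triples whose middle position is not in $\mc S_{3-i}$. This set is determined by $V_{3-i}^{(5)}$, and it consists of the live triples of types $0$ and $i$. Let $B$ be the vector of outputs of Step 5 on $\mc L$. Its ones mark the triples of type $0$.

We claim that the conditional law of $B$ is invariant under permutations. Choose two triples of $\mc L$, and exchange the labels of terminal $i$ between them, position by position. This is an involution on label vectors, and it transposes the two entries of $B$. It suffices to show that it preserves the posterior weight \eqref{eq:post} of every vector of positive weight. If the two triples have the same type, their labels are equal and nothing changes. Suppose that their types differ.

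\emph{Case $i=1$.} Terminal 2 has the labels $(\lZ,\lZ,\lS)$ on both triples. Terminal 1 has $(\lS,\lZ,\lZ)$ on one and $(\lZ,\lS,\lZ)$ on the other. The exchange permutes $L_1$, so the prior probability is unchanged. It alters only positions at which terminal 2 sent $0$ in Step 1, and it involves no label $\lK$. The outputs of Steps 1 and 4 are therefore unchanged. Each announced pair still has exactly one member in $\mc S_1$, and $a$ and $a'$ keep their values. So $Q_1$ is unchanged as well.

\emph{Case $i=2$.} Terminal 1 has the labels $(\lS,\lZ,\lZ)$ on both triples. Terminal 2 has $(\lZ,\lZ,\lS)$ on one and $(\lZ,\lS,\lZ)$ on the other. As before, the prior probability and the outputs of Steps 1 and 4 are unchanged. One pair turns from clear to marked, and its right position leaves $\mc S_2$. The other turns from marked to clear, and its right position enters $\mc S_2$. The void pairs and the unused singles are not affected. The announcement of Step 3 can therefore still arise, and $n_c,n_m,b,d$ keep their values. So $Q_2$ is unchanged.

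This proves the claim. Lemma \ref{lem:exch} now gives
\[
H\big(Y^{(5)}|V_{3-i}^{(5)}\big)\ge E\big[1_{G'}\,g(N_0,N_i)\big]-\log(n+1).
\]
Divide by $n$. The result follows from Lemma \ref{lem:count}, since $g$ is nonnegative, continuous and homogeneous.
\end{IEEEproof}

\emph{Completing the proof}: By \eqref{eq:split}, \eqref{eq:step1} and Lemmas \ref{lem:step4} and \ref{lem:step5}, the quantities $\liminf I_1/n$ and $\liminf I_2/n$ are at least the numerators of \eqref{eq:R1} and \eqref{eq:R2}, respectively. The number of channel steps satisfies $N/n\to1+m+t+2\epsilon$. Apply Lemma \ref{lem:boot} for each $n$. Then let $n\to\infty$, and finally $\epsilon\to0$. Since $\mc C$ is closed, it contains the pair \eqref{eq:R1}, \eqref{eq:R2}. The last statement of the theorem follows from the convexity and symmetry of $\mc C$. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conc}
We have obtained a closed-form inner bound on the capacity region of the binary multiplying channel. Together with the upper bound of \cite{ZBS86,GG26}, it gives
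\[
0.63315<R^*\le0.639091 .
\]
The gain comes from choosing, with the help of private data, which unresolved positions are handled together. The chosen groups can be resolved as efficiently as in Schalkwijk's strategy, and they retain enough dependence for further transmissions.

The exact value of $R^*$ remains open, and we do not expect our scheme to be optimal. With the parameters \eqref{eq:nice}, $16\%$ of the pairs are void, and more rounds of announcements may reduce this loss. It would also be interesting to know whether groups with several open positions can be resolved efficiently. Finally, the proof of Lemma \ref{lem:boot} uses little about the channel, so similar regroupings may help on other two-way channels.

\appendices
\section{Numerical Evaluation}\label{app:num}
For the parameters \eqref{eq:tuned} we have $m_0=0.0961$, $m_1=m_2=0.0651$, $m=0.2263$ and $\sigma_2/m=48/73$. Hence
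\begin{gather*}
t_0+t_1=\frac{0.046128}{1.21}>0.0381223,\\
t_0+t_2=\frac{2.883}{73}>0.0394931,\\
1+m+t<1.2800891 .
\end{gather*}
The four entropies that occur satisfy
\begin{align*}
h(0.31)&>0.8931734,& h(\tfrac{21}{52})&>0.9731560,\\
h(\tfrac38)&>0.9544340,& h(\tfrac{48}{121})&>0.9689839 .
\end{align*}
The terms in \eqref{eq:R1} and \eqref{eq:R2} are therefore bounded as follows:
\begin{align*}
0.69\,h(0.31)&>0.6162896,\\
g(m_0,m_i)=0.1612\,h(\tfrac{21}{52})&>0.1568727,\\
g(t_0,t_1)=(t_0+t_1)\,h(\tfrac38)&>0.0363852,\\
g(t_0,t_2)=(t_0+t_2)\,h(\tfrac{48}{121})&>0.0382681 .
\end{align*}
Adding the two numerators gives
\[
\frac{R_1+R_2}2>\frac{1.6209779}{2.5601782}>0.63315 .
\]
For \eqref{eq:closed}, the values needed are $h(\frac9{29})=0.8935711\ldots$ and $h(\frac25)=0.9709505\ldots$.

\section{Proof of Lemma \ref{lem:boot}}\label{app:boot}
We use two classical results.
\begin{enumerate}
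\item[(a)] Let $U_1,U_2$ be independent random variables on finite sets. Suppose that the BMC is used $\ell$ times, with the input of terminal $i$ at time $j$ a function of $(U_i,Y^{j-1})$. Then
\[
\tfrac1\ell\big(I(U_1;Y^\ell|U_2),\ I(U_2;Y^\ell|U_1)\big)\in\mc C .
\]
This is Shannon's inner bound \cite{Shannon61} for the memoryless two-way channel with inputs $U_1,U_2$ and common output $Y^\ell$.
\item[(b)] Given $q$ i.i.d.\ copies of a pair $(T,V)$ on finite sets and $\delta>0$, the copies of $T$ can be encoded into an index with $\lceil2^{q(H(T|V)+\delta)}\rceil$ values. They can be recovered from this index and the copies of $V$, with error probability tending to zero as $q\to\infty$. This is the Slepian--Wolf theorem \cite{SW73}.
\end{enumerate}

Let $r=(r_1,r_2)=(I_1/N,I_2/N)$. Both coordinates lie in $[0,1]$, so $r\in\mc C$ if one of them is zero. Otherwise let
\[
\theta^*=\max\{\theta\ge0:\theta r\in\mc C\}.
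\]
This number is positive and finite. We must show that $\theta^*\ge1$.

Append two announcements to the protocol, in which the terminals disclose $W_1$ and $W_2$. This does not change $N$, $I_1$ or $I_2$. Let $J$ be the new number of steps. If step $j$ is an announcement by terminal $i$, put $d_j=H(T_j|W_{3-i},T^{j-1})$. Let $D_i$ be the sum of $d_j$ over the announcements by terminal $i$.

The sequence $T^J$ determines $W_1$, and it is a function of $(W_1,W_2)$. Hence $H(W_1)=H(W_1|W_2)=H(T^J|W_2)$. Expand the last entropy by the chain rule. The announcements by terminal 2 contribute nothing. Arguing in the same way for $W_2$, we get
\begin{equation}\label{eq:chain}
H(W_i)=I_i+D_i,\qquad i=1,2 .
\end{equation}

Fix $\theta\in(0,\theta^*)$ and $\delta>0$. The pair $\theta r$ is achievable. We simulate $q$ independent copies of the protocol in parallel, using only the channel. Each terminal acts on its own estimates of the earlier symbols. A channel step is simulated by $q$ transmissions.

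An announcement $j$ by terminal 1 is simulated as follows. Terminal 1 encodes the $q$ copies of $T_j$ as in (b), with $V=(W_2,T^{j-1})$. It sends the index with a code for the rate pair $\theta r$, of length
\[
n_j=\left\lceil\frac{q(d_j+\delta)}{\theta r_1}\right\rceil .
\]
In the reverse direction of the same code, terminal 2 sends a new uniform message with $\lceil2^{n_j\theta r_2}\rceil$ values, independent of everything else. Announcements by terminal 2 are simulated symmetrically.

The index need not be uniform. To allow for this, add a constant to it, modulo the number of messages of the code. Averaged over all constants, the error probability of the code, for the index of an error-free run, equals its error probability for uniform messages. We fix a constant that does at least as well as this average. The probability that the first error of the simulation occurs at step $j$ then tends to zero as $q\to\infty$. Since $J$ is fixed, so does the probability of any error.

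Let $U_i$ consist of the $q$ copies of $W_i$ and the new messages of terminal $i$. Then $U_1$ and $U_2$ are independent. In the absence of errors, each terminal recovers the variable of the other. Let $\ell$ be the total number of transmissions, and put
\[
\Lambda_i=\sum_j\frac{d_j+\delta}{\theta r_i},\qquad\Lambda=\Lambda_1+\Lambda_2,
\]
where the sum runs over the announcements by terminal $i$. As $q\to\infty$, we have $\ell/q\to N+\Lambda$. By \eqref{eq:chain},
\[
\frac{H(U_1)}q\to I_1+D_1+\theta r_1\Lambda_2\ \ge\ r_1(N+\theta\Lambda)-J\delta .
\]
The alphabet of $U_1$ has logarithmic size $O(q)$. Fano's inequality therefore gives $I(U_1;Y^\ell|U_2)\ge H(U_1)-o(q)$. The same bounds hold with the terminals exchanged.

Now apply (a), and let $q\to\infty$, $\delta\to0$ and $\theta\to\theta^*$, in that order. Then $\Lambda$ tends to the finite number $\Lambda^*=(D_1/r_1+D_2/r_2)/\theta^*$. Since $\mc C$ is closed,
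\[
\frac{N+\theta^*\Lambda^*}{N+\Lambda^*}\;r\in\mc C .
\]
By the definition of $\theta^*$, it follows that $N+\theta^*\Lambda^*\le\theta^*(N+\Lambda^*)$. Hence $\theta^*\ge1$. \hfill$\blacksquare$

\end{document}
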